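\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlemma}[thm]{Main Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Exact saturation depends on the cardinal}
\author{Claude}
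\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan, Shelah and Simon expected that, under suitable set-theoretic
assumptions, exact saturation at a singular cardinal does not depend on the
cardinal, and defines a dividing line among first order theories. We give
counterexamples. One countable theory has exact saturation at a singular $\mu$
if and only if $\mu\geq\beth_{(2^{\aleph_0})^+}$. Another has exact saturation
at a singular strong limit $\mu$ if and only if $\mu$ is a limit of
$\omega$-Erd\H{o}s cardinals. Given a proper class of these cardinals, exact
saturation is therefore not absolute, and it need not stabilize in any
cofinality, even in the constructible universe.
\end{abstract}

\maketitle

\section{Introduction}

A model is exactly $\mu$-saturated when it is $\mu$-saturated and omits some
type over a set of size $\mu$. Every theory with infinite models has such models
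at the regular cardinals above its size. At singular cardinals their existence
depends on the theory: stable theories have them, and dense linear orders do not.

Continuing Shelah's work in \cite{Sh900}, Kaplan, Shelah and Simon \cite{KSS}
proved that if $\mu>|T|$ is singular and $2^\mu=\mu^+$, then an NIP theory $T$
has exact saturation at $\mu$ precisely when it is not distal. They also obtained
exact saturation for simple theories, assuming in addition $\cof(\mu)>|T|$ and
$\square_\mu$. Kaplan, Ramsey and Shelah \cite{KRS1} extended the latter result to
unshreddable theories with the independence property. Behind this work is the
expectation, stated in \cite{KSS} and again in \cite[Section 2.1]{KRS2}, that up
to set-theoretic assumptions the choice of the singular cardinal is irrelevant, so
that exact saturation is a dividing line for all first order theories.

We show that this is false. Write $\cc=2^{\aleph_0}$. The following two theorems
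are proved in ZFC.

\begin{thm}\label{thm:A}
There is a countable complete theory which has exact saturation at a singular
cardinal $\mu$ iff $\mu\geq\beth_{\cc^+}$.
\end{thm}

Under GCH this theory has exact saturation at $\aleph_{\omega_2+\omega_1}$ and not
at $\aleph_{\omega_1}$. In the constructible universe $\mathbf{L}$ both cardinals
satisfy all the hypotheses of \cite{KSS}. One might try to repair the expectation
by asking that $\mu$, or its cofinality, be large enough. The second example is an
obstacle to any such repair.

\begin{thm}\label{thm:B}
There is a countable complete theory which has exact saturation at a singular
strong limit cardinal $\mu$ iff
\begin{itemize}
\item[$(\star)_\mu$] for every $\theta<\mu$ there is $\lambda<\mu$ with
$\lambda\to(\omega)^{<\omega}_\theta$.
\end{itemize}
\end{thm}

We express $(\star)_\mu$ by saying that $\mu$ is a limit of $\omega$-Erd\H{o}s
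cardinals. If there is a proper class of them, then in every cofinality this theory
has exact saturation at arbitrarily large singular cardinals and fails to have it
at arbitrarily large ones. Moreover, there are two transitive models of ZFC with
the same reals which disagree on whether it has exact saturation at \emph{any}
singular cardinal. Thus no absolute property of theories, such as the presence of a
pattern of formulas, characterizes exact saturation. See Corollary \ref{cor:B}.

Both examples come from one construction, Theorem \ref{thm:main}, which turns a
covering problem for sets of size $\mu$ into a question of exact saturation. The
theories interpret arithmetic, so they say nothing against dividing lines inside
tame classes.

Dependence on the cardinal was already known for the pseudo-elementary variant of
exact saturation \cite{MS,KRS2}, and set theory enters other problems in which only
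a reduct must be saturated \cite{BS}. In those settings the auxiliary structure
costs nothing. Our difficulty is that every relation added to the language brings
new types, all of which have to be realized. Erd\H{o}s cardinals also appear in
the counterexample of Kaplan and Shelah on the existence of indiscernibles
\cite{KS}. The partition arguments in Section \ref{sec:schemes} use ideas of Morley
\cite{Mo}, Silver \cite{Si} and Shelah \cite{Sh82}.

\section{Definitions and first results}

Throughout, $\mu$ is a singular cardinal.

\begin{defn}
A theory has \emph{exact saturation at $\mu$} if one of its models is
$\mu$-saturated but not $\mu^+$-saturated.
\end{defn}

\subsection{Coding finite sets}

The next fact is the reason why Peano arithmetic has no exact saturation at
singular cardinals; see \cite[Section 5]{KRS1}. We include the short proof.

\begin{fact}\label{fact:coding}
Let $M$ be a $\mu$-saturated structure in a countable language, and let $F$ be
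definable over $M$. Suppose that, for some formula $\varepsilon(x,z)$, every finite
subset of $F(M)$ has the form $\varepsilon(M,c)$ with $c\in M$. Then $M$ realizes
every type over a subset of size $\leq\mu$ which contains $x\in F$.
\end{fact}

\begin{proof}
Write the type as an increasing union of sets $p_i$, $i<\cof(\mu)$, each of size
$<\mu$ and containing $x\in F$. Let $b_i\in M$ realize $p_i$. For each $i$ there is
$c_i\in M$ such that $\varepsilon(b_l,c_i)$ holds for all $l\geq i$ and
$\varepsilon(x,c_i)$ implies every formula of $p_i$. Indeed, these are fewer than
$\mu$ conditions, and finitely many of them are satisfied by the code of a finite
set of $b_l$'s. Now $\{\varepsilon(x,c_i)\mid i<\cof(\mu)\}$ is consistent, hence
realized in $M$.
\end{proof}

\subsection{Schemes}

Let $\HF$ be the set of hereditarily finite sets.

\begin{defn}
A \emph{scheme} $\G$ consists of an infinite set $P\subseteq\HF$, whose elements
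are called \emph{positions}, and a list $\langle\G_n\mid n<\omega\rangle$ of
nonempty sets of finite partial functions from $P$ to $P$. We require that the set
of all finite partial identity maps is on the list, that
$\G_m\circ\G_n=\{g\circ h\mid g\in\G_m,\ h\in\G_n\}$ is on the list for all $m,n$,
and that every entry is repeated infinitely often. Let
$W_\G=(\HF,\in,P,\G_n)_{n<\omega}$.
\end{defn}

Any countable collection of nonempty sets of finite partial functions generates a
scheme. By a \emph{set of positions} we mean a subset of $P$ as interpreted in an
elementary extension of $W_\G$.

\begin{defn}
A set of positions $Z$ is \emph{$\mu$-reducible} if, in some further elementary
extension, there are $g_n\in\G_n$ for $n<\omega$ and a set $\Theta$ of fewer than
$\mu$ positions such that $Z\subseteq\bigcup_{n<\omega}g_n^{-1}[\Theta]$.
\end{defn}

\begin{rem}\label{rem:ideal}
Because of the repetitions, any countable family of maps, each belonging to some
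$\G_n$, may be used here. For the same reason we may assume that each $z\in Z$
belongs to $g_n^{-1}[\Theta]$ for infinitely many $n$. The $\mu$-reducible sets
form an ideal containing all sets of size $<\mu$.
\end{rem}

\begin{thm}\label{thm:main}
For every scheme $\G$ there is a countable complete theory $T_\G$ such that, for
every singular $\mu$, the theory $T_\G$ has exact saturation at $\mu$ iff some set
of positions of size $\mu$ is not $\mu$-reducible.
\end{thm}

The proof occupies Sections \ref{sec:systems} and \ref{sec:theory}, in which $\G$
is fixed. We also fix $g^j_n\in\G_n$, for $j,n<\omega$, so that every member of
$\prod_{n<r}\G_n$, for every $r<\omega$, equals $\langle g^j_n\mid n<r\rangle$ for
infinitely many $j$.

Here is the idea. The main sort of $T_\G$ is a valued vector space with a family of
closed subsets, each of which has a position. All other sorts are handled by Fact
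\ref{fact:coding}. To realize the type of a vector, we choose a good approximation
$x_0$ and move far along a line $x_0+Kv$. The value $j$ of the direction $v$ selects
the maps $g^j_n$, and $v$ need only belong to one closed set for each pair
$(w,n)\in\Theta\times\omega$. So $v$ can be found when $\Theta$ is small. In the
other direction, a finite-dimensional space has only finitely many values, so a
finite tuple has access to only countably many maps. This allows us to omit a type
whose positions are not reducible.

\section{Systems}\label{sec:systems}

\subsection{Preliminaries}

Let $K_j=\mathbb{Q}(\tau_0,\ldots,\tau_{j-1})$, where the $\tau_i$ are
algebraically independent, and let $K=\bigcup_jK_j$. Spaces and subspaces are over
$K$. A \emph{$j$-lattice} in a space is a finite-dimensional $K_j$-linear subspace
of it, and a \emph{lattice} is a $j$-lattice for some $j$.

\begin{lem}\label{lem:miss}
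Let $Q$ be a $j$-lattice, $H$ a subspace and $v\notin H$. For all large $m$, the set
$Q+K_j^\times\tau_j^mv$ is disjoint from $H$.
\end{lem}

\begin{proof}
The vectors $\tau_j^mv$ are $K_j$-independent modulo $H$, so only finitely many of
them lie in $Q+H$.
\end{proof}

A \emph{valued space} is a space $S$ with a map $\nu:S\to\omega\cup\{\infty\}$ such
that each $S^{\geq k}=\{s\mid\nu(s)\geq k\}$ is a subspace and $S^{\geq\infty}=0$.
Write $s\equiv_ks'$ for $s-s'\in S^{\geq k}$. If $\nu(v)=j<\infty$, the
\emph{class} of $v$ is $[v]=v+S^{\geq j+1}$, and its \emph{value} is $j$. We
identify a class of a subspace with the class of $S$ containing it.

A direct sum is \emph{orthogonal} if the value of a vector is the least value of its
components. Suppose that $S$ is finite-dimensional. Then $\nu$ takes at most $\dim S$
finite values. Every subspace $S_0$ has an orthogonal complement: take a basis
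adapted both to $S_0$ and to the flag of the $S^{\geq k}$. The corresponding
projection $\pr:S\to S_0$ preserves each $\equiv_k$, and
\[
s\in S_0+S^{\geq k}\ \Longrightarrow\ \pr(s)\equiv_ks .
\]

\begin{defn}
A \emph{gauge} on $S$ is a map $e:S\to\omega\cup\{\infty\}$ such that $e(s)\geq k$
and $s\equiv_ks'$ imply $e(s')\geq k$. Its \emph{core} is $\{s\mid e(s)=\infty\}$.
\end{defn}

One should think of $e(s)$ as measuring how near $s$ is to a closed set. Note that
if $s\equiv_js'$ and $e(s)<j$, then $e(s')=e(s)$.

\subsection{Presystems}

Let $S$ be a valued space. Let $Y$ be a set of \emph{atoms}, where each atom $y$ has
a position $\pos(y)\in P$ and a rank $\rk(y)<\omega$. A \emph{label} over $(S,Y)$ is
a word $\pi=y\xi_1\cdots\xi_l$, where $y\in Y$, $l\geq0$ and the $\xi_i$ are classes
of $S$. We use $\sigma$ for finite, possibly empty, sequences of classes.

An \emph{arrow} is an expression $y'\to y\xi_1\cdots\xi_l$, with $y'\in Y$, such that
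\begin{itemize}
\item $\rk(y')>\rk(y)$, and
\item $\pos(y')$ is the image of $\pos(y)$ under a composition, possibly empty, of
at most $\rk(y')-\rk(y)$ maps $g^j_n$, in each of which $n\leq\rk(y')$ and $j$ is the
value of some $\xi_i$.
\end{itemize}
If $y''\to y'\sigma$ and $y'\to\pi$ are arrows, then so is their \emph{composite}
$y''\to\pi\sigma$.

\begin{defn}\label{def:system}
A \emph{presystem} consists of a finite-dimensional valued space $S$, a finite set
$Y$ of atoms, a finite set of arrows, and a gauge $e_\pi$ on $S$ for each label
$\pi$, such that:
\begin{enumerate}[label=(S\arabic*)]
\item Its set of arrows is closed under composition.
\item If $y\to\pi$ is one of its arrows, then $e_{y\sigma}\leq e_{\pi\sigma}$ for all
$\sigma$.
\item All but finitely many gauges are identically $0$. Each gauge takes finitely
many values, and its core is contained in a lattice.
\end{enumerate}
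It is a \emph{system} if in addition:
\begin{enumerate}[label=(S\arabic*),start=4]
\item Let $\pi$ be a label, $\nu(v)=j<\infty$, and $Q$ a $j$-lattice. Then for all
large $m$, whenever $u\in Q$, $\gamma\in K_j^\times$ and $e_\pi(u)\geq j$,
\[
e_\pi(u+\gamma\tau_j^mv)\geq\min\{e_{\pi[v]}(u),\,e_{\pi[v]}(v)\}.
\]
\end{enumerate}
\end{defn}

In a presystem, write $y\sigma<\pi\sigma$ when $y\to\pi$ is one of its arrows. By
(S1) this is a strict partial order on labels, and (S2) says that gauges increase
along it. A \emph{substructure} is given by a subspace and a set of atoms: we keep
the labels and arrows over them and restrict the gauges. A substructure of a system
is a system.

\begin{rem}\label{rem:generate}
Suppose we are given $S$, $Y$, finitely many arrows and, for each of finitely many
labels, a set of \emph{seeds} $(s,k)\in S\times(\omega\cup\{\infty\})$. Assume that
only finitely many $k$ occur, and that the vectors occurring with $k=\infty$ lie in a
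lattice. These data \emph{generate} a presystem. First close the arrows under
composition; this adds finitely many, since ranks drop along arrows. Then put
\[
e_\pi(s')=\max\bigl\{\min\{k,\nu(s'-s)\}\bigm|(s,k)\text{ is a seed of some }
\pi_0\leq\pi\bigr\},
\]
where $\max\emptyset=0$. The core of $e_\pi$ consists of those $s$ for which
$(s,\infty)$ is a seed of some $\pi_0\leq\pi$. By the seeds \emph{of a presystem} we
mean the pairs $(s,e_\pi(s))$, for its nonzero gauges $e_\pi$.
\end{rem}

Let $\Sy_1$ and $\Sy_2$ be presystems which intersect in a common substructure
$\Sy_0$, and let $S_i$ and $Y_i$ be the space and the atoms of $\Sy_i$. For $i=1,2$,
write $S_i=S_0\oplus S_i'$ orthogonally. The \emph{free amalgam} is the presystem on
the orthogonal sum $S_0\oplus S_1'\oplus S_2'$, with atoms $Y_1\cup Y_2$, generated by
the arrows and seeds of $\Sy_1$ and $\Sy_2$.

\begin{lem}\label{lem:amalgam}
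Both $\Sy_1$ and $\Sy_2$ are substructures of the free amalgam.
\end{lem}

\begin{proof}
If $s_1\in S_1$, $s_2\in S_2$ and $s_1\equiv_ks_2$, then both are
$\equiv_k$-equivalent to the $S_0$-component of $s_2$. In particular, a class which
meets $S_1$ and $S_2$ meets $S_0$.

Suppose that $\pi$ is over $\Sy_1$ and $\pi_0\leq\pi$ in the amalgam. Take a shortest
path from $\pi_0$ to $\pi$ whose steps replace $y\sigma$ by $\pi'\sigma$, where
$y\to\pi'$ is an arrow of $\Sy_1$ or of $\Sy_2$. By (S1), no two consecutive arrows
belong to the same $\Sy_i$. Steps never delete classes, so every class on the path
occurs in $\pi$ and meets $S_1$.

Consider a step which uses an arrow of $\Sy_2$. The classes of that arrow meet $S_0$.
The step is either the last one or is followed by an arrow of $\Sy_1$, so the atom of
its target lies in $Y_1\cap Y_2=Y_0$. If its source lies in $Y_1$ as well, then the
arrow belongs to $\Sy_0$. Hence only the first arrow of the path can fail to belong
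to $\Sy_1$, and only if the atom of $\pi_0$ is not in $Y_1$. We conclude:
\begin{enumerate}[label=(\alph*)]
\item If $\pi_0$ is over $\Sy_1$, then $\pi_0\leq\pi$ in $\Sy_1$.
\item If $\pi_0$ is over $\Sy_2$, then there is $\pi_1$ over $\Sy_0$ such that
$\pi_0\leq\pi_1$ in $\Sy_2$ and $\pi_1\leq\pi$ in $\Sy_1$.
\end{enumerate}

By (a), $\Sy_1$ acquires no new arrows, and its own seeds do not raise its gauges.
Write $e^i$ for the gauges of $\Sy_i$. Suppose that a seed of $\Sy_2$ gives
$e_\pi(s_1)\geq k$ for some $s_1\in S_1$. Thus $e^2_{\pi_0}(s_2)\geq k$ for some
$\pi_0\leq\pi$ and $s_2\equiv_ks_1$. Take $s_0\in S_0$ with $s_0\equiv_ks_1$, and
$\pi_1$ as in (b). Then
\[
k\leq e^2_{\pi_0}(s_0)\leq e^2_{\pi_1}(s_0)=e^1_{\pi_1}(s_0)\leq e^1_\pi(s_0),
\]
so $e^1_\pi(s_1)\geq k$ already. The argument for $\Sy_2$ is symmetric.
\end{proof}

\subsection{Completion}

Axiom (S4) allows finitely many exceptional $m$ in each instance. We use this freedom
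to satisfy it without disturbing prescribed parts of a presystem.

\begin{mainlemma}\label{lem:completion}
Let $\Sy$ be a presystem, let $\Sy_1,\ldots,\Sy_N$ be substructures which are
systems, and let $\mathcal{H}$ be a finite set of subspaces. There is a system
$\Sy^*$ with the same space, atoms and arrows as $\Sy$, and with gauges
$e^*_\pi\geq e_\pi$, such that:
\begin{enumerate}
\item Each $\Sy_i$ is a substructure of $\Sy^*$.
\item Suppose that $s\in H\in\mathcal{H}$ is in the core of $e^*_\pi$ but not in the
core of $e_\pi$. Then there are $u,v\in H$ with $v\neq0$, both in the core of
$e^*_{\pi[v]}$, such that $s\in Ku+Kv$.
\end{enumerate}
\end{mainlemma}

\begin{proof}
Let $\pr_i$ be an orthogonal projection of the space $S$ of $\Sy$ onto the space
$S_i$ of $\Sy_i$. Let $\Pi$ be the finite set of labels which are initial segments of
labels with nonzero gauge. Given $v$ of finite value $j$ and a $j$-lattice $Q$, choose
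$m(v,Q)$ so that the following hold for all $m\geq m(v,Q)$.
\begin{enumerate}[label=(\alph*)]
\item If $H$ belongs to $\mathcal{H}$ or has the form $S_i+S^{\geq k}$, and
$v\notin H$, then $Q+K_j^\times\tau_j^mv$ is disjoint from $H$.
\item If $\pr_i(v)\in[v]$ and $\pi[v]\in\Pi$ is over $\Sy_i$, then the conclusion of
(S4) holds in $\Sy_i$ for $\pi$, $\pr_i(v)$, $\pr_i(Q)$ and $m$.
\end{enumerate}
These are finitely many requirements, each satisfied for large $m$ by Lemma
\ref{lem:miss} or by (S4) in $\Sy_i$. Call $(u,v,s)$ a \emph{move} if
$s=u+\gamma\tau_j^mv$, where $j=\nu(v)<\infty$, $\gamma\in K_j^\times$, and for some
$j$-lattice $Q$ we have $u\in Q$ and $m\geq m(v,Q)$.

We derive triples $(\pi,s,k)$, where $k\leq\infty$, by finitely many applications of
three rules.
\begin{enumerate}[label=(R\arabic*),start=0]
\item If $k\leq e_\pi(s)$, derive $(\pi,s,k)$.
\item From $(\pi,s',k)$ and $s'\equiv_ks$, derive $(\pi,s,k)$.
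\item Let $(u,v,s)$ be a move and $k>j=\nu(v)$. From $(\pi,u,j)$, $(\pi[v],u,k)$ and
$(\pi[v],v,k)$, derive $(\pi,s,k)$.
\end{enumerate}
The following properties are proved by induction on derivations.

Derivability is preserved when $k$ is lowered. (If the last rule is (R2) and $k$ is
lowered to $j$ or below, use (R1) and $s\equiv_ju$.) If $k$ exceeds all finite values
of $\nu$ and of the gauges of $\Sy$, then derivability of $(\pi,s,k)$ implies that of
$(\pi,s,\infty)$. So there are gauges $e^*_\pi\geq e_\pi$, each with finitely many
values, such that $e^*_\pi(s)\geq k$ iff $(\pi,s,k)$ is derivable.

If $(\pi,s,k)$ is derivable and $k>0$, then $\pi\in\Pi$. Choose $j^*$ above all finite
values of $\nu$ so that one $j^*$-lattice contains all the cores of $\Sy$. If
$(u,v,s)$ is a move and this lattice contains $u$ and $v$, then it contains $s$. So it
contains all the new cores, and (S3) holds.

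If $\pi\leq\pi'$, then $\pi[v]\leq\pi'[v]$ for all $v\neq0$. As moves do not depend on
labels, a derivation of $(\pi,s,k)$ yields one of $(\pi',s,k)$. This gives (S2). For
(S4), let $k$ be the minimum on its right hand side. If $k\leq j$ use (R1), and
otherwise use (R2).

To prove (1), we show by induction on derivations that
\begin{quote}
if $(\pi,s,k)$ is derivable, $\pi$ is over $\Sy_i$ and $s\in S_i+S^{\geq k}$, then
$e_\pi(\pr_i(s))\geq k$.
\end{quote}
For (R0) and (R1) this follows from the properties of $\pr_i$. Suppose the last rule
is (R2). By (a), $v\in S_i+S^{\geq k}$, and hence $u\in S_i+S^{\geq k}$. Since $k>j$,
we get $\pr_i(v)\in[v]$, so $\pi[v]$ is over $\Sy_i$. The induction hypothesis now
applies to all three premises and gives
\[
e_\pi(\pr_i(u))\geq j,\qquad e_{\pi[v]}(\pr_i(u))\geq k,\qquad
e_{\pi[v]}(\pr_i(v))\geq k .
\]
By (b), $e_\pi(\pr_i(s))\geq k$. Taking $s\in S_i$, we obtain (1).

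In the situation of (2), the triple $(\pi,s,\infty)$ must be obtained by (R2) from some
move $(u,v,s)$, since (R1) does nothing when $k=\infty$. By (a), $v\in H$, and so
$u\in H$.
\end{proof}

\section{The theory $T_\G$}\label{sec:theory}

\subsection{The construction}

By Lemma \ref{lem:amalgam} and Main Lemma \ref{lem:completion}, systems have the
amalgamation property. They also have joint embedding, by amalgamation over the zero
space with no atoms.

To work with countably many isomorphism types, fix a countable
$\mathfrak{H}\prec(H(\aleph_1),\in)$ containing $\G$, $\langle g^j_n\rangle$, $K$ and
$\langle\tau_j\rangle$. Let $\mathcal{K}$ be the class of systems isomorphic to a member
of $\mathfrak{H}$. Substructures, lattices and embeddings are determined by finite data.
So by elementarity $\mathcal{K}$ is closed under substructures, and all the amalgams and
completions which we form can be taken in $\mathcal{K}$. We view systems as finitely
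generated structures in a countable language, expressing statements about classes by
relations on their representatives.

Let $\M$ be the Fra\"iss\'e limit of $\mathcal{K}$ \cite[Theorem 7.1.2]{Ho}, with space
$V$ and set of atoms $Y$. Isomorphisms between finitely generated substructures of $\M$
extend to automorphisms. A member of $\mathcal{K}$ which extends such a substructure
embeds into $\M$ over it. Each $V^{\geq k}$ is infinite-dimensional.

The \emph{fibers} are the quotients $V/V^{\geq k}$ for $k<\omega$, and the sets
$Y_{w,n}$ of atoms of position $w$ and rank $n$. For a fiber $F$, let $\HF(F)$ consist
of the elements of $F$, regarded as urelements, and the hereditarily finite sets over
them.

\begin{defn}
Let $\MM$ be the following structure with three sorts, and let
$T_\G=\operatorname{Th}(\MM)$.
\begin{itemize}
\item The sort $W$ is $W_\G$, expanded by a copy of the field $K$ and by the maps
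$(j,m)\mapsto\tau_j^m$ and $(j,n)\mapsto g^j_n$.
\item The sort $V$ has addition, scalar multiplication $K\times V\to V$, and the map
$\nu:V\setminus\{0\}\to\omega$.
\item The sort $X$ is the disjoint union of the sets $\HF(F)$. It has membership, a
predicate for the urelements, the map to $W$ giving the index $k$ or $(w,n)$ of the
fiber, and the map $\omega\times V\to X$ sending $(k,s)$ to $s+V^{\geq k}$.
\item For each $n<\omega$ there is a relation symbol $C_n(x,y)$, which says that $y$ is
an atom of rank $n$ and that the vector $x$ is in the core of $e_y$.
\end{itemize}
For $r\geq1$, let $L_r$ be the language obtained by omitting $C_n$ for all $n\geq r$.
\end{defn}

The three sorts can be merged into one without affecting saturation. It is essential that
the $C_n$ are separate symbols. A class of value $j$ is an element of the fiber
$V/V^{\geq j+1}$. The elements of $\HF(Y_{w,n})$ are said to have \emph{position} $w$; no
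other elements of $\MM$ are assigned a position. We write $\langle\bar{c}\rangle$ for the
$K$-span of the vectors in a finite tuple $\bar{c}$. In any model of $T_\G$ this is a
definable set.

A finite tuple $\bar{c}$ from $\MM$ involves finitely many cosets and atoms, namely the
urelements from which its entries are built. Let $Y_r(\bar{c})$ be the set of these atoms
of rank $<r$. A subspace \emph{supports} $\bar{c}$ if it contains $\langle\bar{c}\rangle$
and meets each of these cosets.

\begin{lem}\label{lem:support}
In $\MM$, let $b$ be a vector outside $\langle\bar{c}\rangle$.
\begin{enumerate}
\item Some finite-dimensional subspace $S$ with $b\notin S$ supports $\bar{c}$.
\item For such an $S$, let $f$ be an embedding of the system $(S+Kb,Y_r(\bar{c}))$ into
$\M$ which fixes $S$ and the atoms pointwise. Then $b$ and $f(b)$ satisfy the same
$L_r$-formulas over $\bar{c}$.
\end{enumerate}
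\end{lem}

\begin{proof}
(1) Since each $V^{\geq k}$ is infinite-dimensional, the cosets have representatives which
are linearly independent over $\langle b,\bar{c}\rangle$.

(2) Extend $f$ to an automorphism of $\M$, and then change it to be the identity on the
atoms of rank $\geq r$. This induces an automorphism of the $L_r$-reduct of $\MM$ which
fixes $W$ and $\bar{c}$.
\end{proof}

We now prove the two directions of Theorem \ref{thm:main}. Let $\C$ be a monster model of
$T_\G$. Witnesses to the reducibility of a set of positions in $\C$ can be found in $\C$,
since its $W$-sort is saturated.

\subsection{Left to right}

Say that a finite set $D\subseteq P\times\omega$ \emph{covers} $(\bar{c},r)$ \emph{at $j$}
if, for every position $w$ of an entry of $\bar{c}$, there is $n\geq r$ such that
$g^j_n(w)$ is defined and $(g^j_n(w),n)\in D$.

\begin{lem}\label{lem:line}
Work in $\MM$. For $l<N$, let $\varphi_l(x,\bar{c}_l)$ be an $L_{r_l}$-formula. Suppose that
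a vector $b\notin\langle\bar{c}_0,\ldots,\bar{c}_{N-1}\rangle$ satisfies all of them. Then
for all large $j$, all $x_0\equiv_jb$ and all finite $D\subseteq P\times\omega$, there are a
class $\xi$ of value $j$ and atoms $y_d\in Y_d$, for $d\in D$, such that:
\begin{enumerate}
\item Some $v\in\xi$ lies in the core of $e_{y_d}$ for all $d\in D$.
\item Suppose that $D'\subseteq D$ covers $(\bar{c}_l,r_l)$ at $j$, and that $v\in\xi$ lies
in the core of $e_{y_d}$ for all $d\in D'$. Then $\varphi_l(x_0+\tau_j^mv,\bar{c}_l)$ holds
for all large $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H_0$ be a finite-dimensional subspace which supports all the $\bar{c}_l$ and does not
contain $b$, and let $\bar{s}$ be a basis of it. Put $H=H_0+Kb$ and
$Y_0=\bigcup_lY_{r_l}(\bar{c}_l)$. Take $j>0$ above all finite values of $\nu$ and of the
gauges in the system $(H,Y_0)$, and so large that all its cores lie in the $K_j$-span of
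$b,\bar{s}$. By (S3), every large $j$ has these properties.

Given $x_0$ and $D$, let $Q$ be the $K_j$-span of $x_0,\bar{s}$, and let
$\Sy_0=(H+Kx_0,Y_0)$. Add orthogonally a new vector $v_0$ of value $j$, let $\xi=[v_0]$, and
add a new atom $y_d$ of position $w$ and rank $n$ for each $d=(w,n)\in D$. Generate a
presystem from:
\begin{itemize}
\item the arrows and seeds of $\Sy_0$;
\item the arrows $y_{w,n}\to\pi\xi$, for each label $\pi$ with nonzero gauge in $\Sy_0$ whose
atom $y$ satisfies $\rk(y)<n$ and $g^j_n(\pos(y))=w$;
\item the seeds $(s,\infty)$ for $s\in Q\cup\{v_0\}$, given to each label $y_d$.
\end{itemize}
Every new arrow, including the composite ones, starts at a new atom and has a target
containing $\xi$, which is not a class of $\Sy_0$. Hence $\Sy_0$ is a substructure. Complete
the presystem by Main Lemma \ref{lem:completion}, preserving $\Sy_0$, and embed the result
into $\M$ over $\Sy_0$. Keeping the same names for the images, we have (1).

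For (2), let $f:H\to V$ be the linear map which fixes $H_0$ and sends $b$ to
$x_0+\tau_j^mv$. Then $f(s)\equiv_js$ for all $s\in H$. Nonzero vectors of $H$ have value
$<j$, so $f$ is injective and preserves their values and their classes. Thus
$(H,Y_{r_l}(\bar{c}_l))$ and $(f(H),Y_{r_l}(\bar{c}_l))$ have the same labels and the same
arrows. By Lemma \ref{lem:support}, it remains to see that for large $m$ we have
$e_\pi(f(s))=e_\pi(s)$ for all these labels $\pi$ and all $s\in H$.

If $e_\pi(s)$ is finite, then it is $<j$ and the equality holds for every $m$. Suppose that
$e_\pi(s)=\infty$. Then $s=\gamma b+s_0$, with $\gamma\in K_j$ and $s_0$ in the $K_j$-span of
$\bar{s}$, and we may assume that $\gamma\neq0$. Let $u=\gamma x_0+s_0\in Q$. Then
$e_\pi(u)\geq j$ and $f(s)=u+\gamma\tau_j^mv$. As $D'$ covers $(\bar{c}_l,r_l)$, we have
$y_d<\pi\xi$ for some $d\in D'$. Both $u$ and $v$ lie in the core of $e_{y_d}$, and hence in
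the core of $e_{\pi\xi}$. By (S4), $e_\pi(f(s))=\infty$ once $m$ passes a bound depending only
on $\pi$, $v$ and $Q$. Only finitely many $\pi$ have a nonempty core in $H$, so one bound works
for all of them.
\end{proof}

\begin{prop}\label{prop:compact}
If every set of positions of size $\mu$ is $\mu$-reducible, then every $\mu$-saturated model
$M\prec\C$ is $\mu^+$-saturated.
\end{prop}

\begin{proof}
First we note:
\begin{itemize}
\item[$(*)$] Every type over a subset of $M$ of size $\leq\mu$, in at most $\mu$ variables of
the sorts $W$ and $X$, is realized in $M$.
\end{itemize}
We may treat the variables one at a time. Fact \ref{fact:coding} applies to $W$. For a
variable of sort $X$, first realize the index of its fiber $F$, and then apply Fact
\ref{fact:coding} to $\HF(F)$.

Now let $p(x)$ be the type of a vector $b\in\C$ over a set $A\subseteq M$ of size $\mu$. If
$b\in\langle\bar{c}\rangle$ for some $\bar{c}$ from $A$, apply $(*)$ to the coefficients.
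Assume that this is not the case.

Let $Z$ be the set of positions of elements of $A$. By Remark \ref{rem:ideal}, there are
$g_n\in\G_n(\C)$ and $\Theta$ of size $<\mu$ such that each $w\in Z$ has $g_n(w)\in\Theta$ for
infinitely many $n$. For each $\varphi(x,\bar{c})\in p$, choose $r$ with $\varphi\in L_r$. Then
choose a finite $D_\varphi\subseteq\Theta\times\omega$ which contains, for each position $w$ of
an entry of $\bar{c}$, a pair $(g_n(w),n)$ with $n\geq r$.

Let $\bar{y}=\langle y_d\mid d\in\Theta\times\omega\rangle$ be variables of sort $X$. For finite
$D\subseteq\Theta\times\omega$, let $C_D(v,\bar{y})$ be the formula
$\bigwedge_{(w,n)\in D}C_n(v,y_{w,n})$. Let $\Sigma(\xi,\bar{y},j,x_0)$ consist of the following
formulas over $A$:
\begin{itemize}
\item $\xi$ is a class of value $j$;
\item $\exists v\in\xi\ C_D(v,\bar{y})$, for each finite $D$;
\item $\forall v\in\xi\ \bigl(C_{D_\varphi}(v,\bar{y})\to\exists m_0\,\forall m\geq m_0\
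\varphi(x_0+\tau_j^mv,\bar{c})\bigr)$, for each $\varphi(x,\bar{c})\in p$.
\end{itemize}
Let $\Gamma(j,\beta)$ say that $\beta\in V/V^{\geq j}$ and that
$\forall x_0\in\beta\ \exists\xi\bar{y}\bigwedge\Sigma_0$ holds for each finite
$\Sigma_0\subseteq\Sigma$.

We claim that $\Gamma$ is consistent. Once the formulas and the list of second coordinates of $D$
are fixed, Lemma \ref{lem:line} is a first order statement, so it holds in $\C$. Also, there are
arbitrarily large $j$ in $\C$ such that $g^j_n=g_n$ for any prescribed finite set of $n$'s. For a
suitable such $j$, the pair $(j,b+V^{\geq j})$ satisfies a given finite part of $\Gamma$.

By $(*)$, realize $\Gamma$ by $(j,\beta)$ in $M$, and pick $x_0\in\beta$ in $M$. Then
$\Sigma(\xi,\bar{y},j,x_0)$ is consistent, and by $(*)$ it is realized by some $\xi,\bar{y}$ in
$M$. Since $|\Theta\times\omega|<\mu$ and $M$ is $\mu$-saturated, there is $v\in\xi$ in $M$ which
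satisfies every $C_D(v,\bar{y})$. Each $\varphi\in p$ now provides a bound $m_0\in M$. By $(*)$,
some natural number $m$ of $M$ exceeds all these bounds. Then $x_0+\tau_j^mv\in M$ realizes $p$.
\end{proof}

\subsection{Right to left}

An atom $a$ of rank $0$ \emph{misses} a set of vectors if $C_0(s,a)$ fails for every $s$ in the
set.

\begin{lem}\label{lem:avoid}
Work in $\MM$. Let $\psi(x,\bar{c})$ be an $L_r$-formula satisfied by a vector
$b\notin\langle\bar{c}\rangle$. For $l<N$, let $\bar{s}_l$ be a tuple of vectors from $\bar{c}$, and
let $a_l$ be an atom of rank $0$, such that:
\begin{enumerate}[label=(\roman*)]
\item $a_l$ misses $\langle\bar{s}_l\rangle$.
\item No composition of fewer than $r$ maps $g^j_n$, where $n<r$ and $j$ is a finite value of $\nu$
on $\langle b,\bar{s}_l\rangle$, sends $\pos(a_l)$ to the position of an entry of $\bar{c}$.
\end{enumerate}
Then there is $b'$ satisfying $\psi(x,\bar{c})$ such that $a_l$ misses $\langle b',\bar{s}_l\rangle$
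for all $l<N$.
\end{lem}

\begin{proof}
Choose a finite-dimensional $S_0$ supporting $\bar{c}$ with $b\notin S_0$, and let
$Y_0=Y_r(\bar{c})$. By (ii) for the empty composition, no $a_l$ is in $Y_0$. Form the free amalgam of
\[
\Sy_1=(S_0+Kb,\,Y_0)\qquad\text{and}\qquad\Sy_2=(S_0,\,Y_0\cup\{a_l\mid l<N\})
\]
over $(S_0,Y_0)$, and write $e_\pi$ for its gauges. Let $H_l=\langle b,\bar{s}_l\rangle$. Apply Main
Lemma \ref{lem:completion} to the amalgam, to $\Sy_1,\Sy_2$ and to $\mathcal{H}=\{H_l\mid l<N\}$,
obtaining $\Sy^*$.

Fix $l$. We claim that if $\pi=a_l\sigma$, where all the classes in $\sigma$ meet $H_l$, then every
$s\in H_l$ in the core of $e^*_\pi$ belongs to $S_0$. Long labels have gauge $0$, so we may use
downward induction on the length of $\sigma$.

Suppose first that $s$ is in the core of $e_\pi$. Then $(s,\infty)$ is a seed of some $\pi_0\leq\pi$.
If this is a seed of $\Sy_1$, then the amalgam has an arrow from an atom of $Y_0$ to an initial segment
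of $\pi$. That atom has rank $<r$, so the definition of an arrow contradicts (ii). Hence it is a seed
of $\Sy_2$, and $s\in S_0$. Otherwise, by Main Lemma \ref{lem:completion}(2), $s\in Ku+Kv$ for some
$u,v\in H_l$ in the core of $e^*_{\pi[v]}$. By induction $u,v\in S_0$, and the claim follows.

In particular, the core of $e^*_{a_l}$ meets $H_l$ only inside $H_l\cap S_0=\langle\bar{s}_l\rangle$.
By (i), and since $\Sy_2$ is a substructure of $\Sy^*$, it does not meet $H_l$ at all. Embed $\Sy^*$
into $\M$ over $\Sy_2$, and let $b'$ be the image of $b$. Since $\Sy_1$ is a substructure of $\Sy^*$,
Lemma \ref{lem:support} gives $\psi(b',\bar{c})$.
\end{proof}

\begin{prop}\label{prop:exact}
If some set $Z$ of positions of size $\mu$ is not $\mu$-reducible, then $T_\G$ has exact saturation at
$\mu$.
\end{prop}

\begin{proof}
We may assume that $Z\subseteq\C$. In $\MM$, every position carries an atom of rank $0$ which misses
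$\{0\}$. So for each $z\in Z$ we can choose such an atom $a_z\in\C$ of position $z$. Let
\[
p(x)=\{C_0(x,a_z)\mid z\in Z\}.
\]
This is consistent. Indeed, a system consisting of the zero space and finitely many atoms of rank $0$
can be extended by a vector $v$ of value $0$, giving each atom the additional seed $(v,\infty)$. Axiom
(S4) holds because the gauges of all longer labels vanish.

Call $B\subseteq\C$ \emph{good} if, for every finite tuple $\bar{s}$ of vectors from $B$, the set
\[
Z(\bar{s})=\{z\in Z\mid a_z\text{ does not miss }\langle\bar{s}\rangle\}
\]
is $\mu$-reducible. The set $\{a_z\mid z\in Z\}$ is good, the union of a chain of good sets is good, and
no good set contains a realization of $p$.

Suppose that $B$ is good and that $q(x)$ is a complete $1$-type over some $A\subseteq B$ with $|A|<\mu$.
We show that $q$ has a realization $b'$ such that $Bb'$ is good. Let $b\models q$. If $b$ is not a
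vector, or if $b\in\langle\bar{s}\rangle$ for some $\bar{s}$ from $B$, take $b'=b$.

Otherwise, let $\Theta$ be the set of positions of elements of $A$. For a tuple $\bar{s}$ of vectors from
$B$, consider all finite compositions of maps $g^j_n$, where $n<\omega$ and $j$ is the value of a nonzero
vector in $\langle b,\bar{s}\rangle$. There are at most $|\bar{s}|+1$ such $j$. So there are countably many
compositions, and each nonempty one belongs to some $\G_n(\C)$. Let $Z'(\bar{s})$ consist of $Z(\bar{s})$
together with all $z\in Z$ which one of the compositions sends into $\Theta$. By Remark \ref{rem:ideal},
$Z'(\bar{s})$ is $\mu$-reducible. Now
\[
q(x)\cup\bigl\{\text{``$a_z$ misses $\langle x,\bar{s}\rangle$''}\bigm|\bar{s}\text{ from }B,\
z\in Z\setminus Z'(\bar{s})\bigr\}
\]
is consistent. To see this, take $\psi(x,\bar{c})\in q$ and finitely many pairs $(\bar{s}_l,z_l)$, and add
the $\bar{s}_l$ to $\bar{c}$ as dummy parameters. This adds no positions. For a fixed formula and fixed
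lengths of tuples, Lemma \ref{lem:avoid} is a first order statement, so it applies in $\C$. If $b'$ realizes
the displayed set, then $Z(b',\bar{s})\subseteq Z'(\bar{s})$ for all $\bar{s}$, so $Bb'$ is good.

Iterating, we obtain an increasing chain $\langle B_\alpha\mid\alpha<\mu^+\rangle$ of good sets, with
$B_0=\{a_z\mid z\in Z\}$, such that $B_{\alpha+1}$ realizes all $1$-types over subsets of $B_\alpha$ of size
$<\mu$. Its union is a $\mu$-saturated elementary submodel of $\C$ which contains the parameters of $p$ and
omits $p$.
\end{proof}

Propositions \ref{prop:compact} and \ref{prop:exact} together prove Theorem \ref{thm:main}.

\section{Two schemes}\label{sec:schemes}

In this section positions are finite sequences of natural numbers, padded with zeros when an entry beyond
their length is needed. For a finite $I\subseteq\omega$, let $a|I$ be the tuple of entries $a(k)$, $k\in I$,
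listed in the order of their indices. If $|I|=|J|$, a set of positions is \emph{$(I,J)$-free} when
$a|I\neq b|J$ for all $a,b$ in the set, equal or not.

\subsection{A threshold in ZFC}

The next fact is the combinatorics behind the Hanf number for omitting types \cite{Mo}. We recall its proof.
A sequence $\langle c_d\mid 1\leq d<\omega\rangle$ is a \emph{thread} for a coloring of $B^{<\omega}$ if there
are arbitrarily long finite sequences of distinct elements of $B$ in which, for every $d$, all subsequences of
length $d$ have color $c_d$.

\begin{fact}\label{fact:morley}\leavevmode
\begin{enumerate}
\item For every coloring of $[\beth_{\cc^+}]^{<\omega}$ with $\cc$ colors, there are colors $c_d$ and
arbitrarily large finite sets in which, for every $d\geq1$, all subsets of size $d$ have color $c_d$.
\item If $|B|\leq\beth_\alpha$, then some coloring of $B^{<\omega}$ with $|\alpha|+\aleph_0$ colors has no
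thread.
\end{enumerate}
\end{fact}

\begin{proof}
(1) Choose $c_d$ inductively so that for every $\alpha<\cc^+$ there is a set of size $\beth_\alpha$ which is
homogeneous up to $d$, with colors $c_1,\ldots,c_d$. By the Erd\H{o}s--Rado theorem, such a set of size
$\beth_{\alpha+\omega}$ has a subset of size $\beth_\alpha$ which is homogeneous for $(d+1)$-element sets as
well. One color serves for cofinally many $\alpha$.

(2) We may assume that the elements of $B$ are sets of set-theoretic rank $<\omega+\alpha$. For $x\neq y$ choose
$\delta(x,y)\in x\mathbin{\triangle}y$, and let $\delta(x,x)=\emptyset$. Define $\Delta(x_0)=x_0$ and
\[
\Delta(x_0,\ldots,x_d)=\delta\bigl(\Delta(x_0,\ldots,x_{d-1}),\,\Delta(x_1,\ldots,x_d)\bigr).
\]
Color $(x_0,\ldots,x_d)$ by the set-theoretic rank of $\Delta(x_0,\ldots,x_d)$ and, if $d>0$, by whether this set
belongs to $\Delta(x_0,\ldots,x_{d-1})$.

In a sequence witnessing a thread, consecutive intervals of the same length have different $\Delta$-values. This
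follows by induction on the length: if $x\neq y\neq z$ are three consecutive values, then exactly one of
$\delta(x,y)$ and $\delta(y,z)$ belongs to $y$. As $x$ and $y$ have the same rank, $\delta(x,y)$ has smaller rank.
So a thread would give an infinite decreasing sequence of ordinals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Partition $\omega$ into intervals $N_m$ with $|N_m|=m$, for $m\geq1$. Let $E$ be the set of pairs $(I,J)$ of
nonempty sets of equal size such that $I\subseteq N_m$ and $J\subseteq N_{m'}$ for some $m,m'$. Let
$P=\omega^{<\omega}$. The scheme $\G$ is generated by the following families of constant maps, whose value is the
empty sequence:
\begin{itemize}
\item for each $(I,J)\in E$, the maps whose domain is finite and $(I,J)$-free;
\item for each $k<k'<\omega$, the maps whose domain is a finite set of positions $a$ with $a(k)=a(k')$.
\end{itemize}

Suppose that $\mu<\beth_{\cc^+}$, and let $Z$ be a set of positions of size $\mu$. Let
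$B=\{a(k)\mid a\in Z,\ k<\omega\}$. By Fact \ref{fact:morley}(2) there is $F:B^{<\omega}\to2^\omega$ with no
thread. For each $a\in Z$, either $a(k)=a(k')$ for some $k<k'$, or there are $(I,J)\in E$ and $i<\omega$ such that
$F(a|I)(i)=0$ and $F(a|J)(i)=1$. The positions with a given witness $(I,J,i)$ form an $(I,J)$-free set. Dividing $Z$
according to the witnesses and using compactness, we cover $Z$ by the domains of countably many maps from the
generating families. So $Z$ is $\mu$-reducible, with $|\Theta|=1$.

Suppose that $\mu\geq\beth_{\cc^+}$. In a sufficiently saturated extension of $W_\G$, take pairwise disjoint sets
$B_\zeta$ of natural numbers, for $\zeta<\mu$, each of size $\beth_{\cc^+}$. Fix a well-ordering of each $B_\zeta$.
For every injective $\eta:\omega\to B_\zeta$, choose a position $a_\eta$ with $a_\eta(k)=\eta(k)$ for all $k<\omega$.
Since $(\beth_{\cc^+})^{\aleph_0}=\beth_{\cc^+}$, the set $Z$ of these positions has size $\mu$.

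Assume that $Z$ is $\mu$-reducible, as witnessed by $\Theta$ and the maps $g_n$. For some $\zeta$, no $a_\eta$ with
$\eta:\omega\to B_\zeta$ lies in $\Theta$. Each $g_n$ is either a partial identity, or has its domain inside the
domain of a map from a generating family. So the set of these $a_\eta$ is a union of sets $Z_i$, $i<\omega$, where
$Z_i$ is $(I_i,J_i)$-free and $(I_i,J_i)\in E$. Color a finite subset of $B_\zeta$ by the set of all $i$ such that
its increasing enumeration equals $a|I_i$ for some $a\in Z_i$.

By Fact \ref{fact:morley}(1) there are sets $H_m\subseteq B_\zeta$ of size $m$ on whose subsets the color depends
only on the size, in the same way for all $m$. Passing to subsets of larger such sets, we may take the $H_m$ pairwise
disjoint. Let $\eta$ map each $N_m$ increasingly onto $H_m$, and suppose that $a_\eta\in Z_i$. The color of
$\eta[I_i]$ contains $i$, and hence so does the color of $\eta[J_i]$. Thus $a|I_i=a_\eta|J_i$ for some $a\in Z_i$, a
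contradiction.

By Theorem \ref{thm:main}, $T_\G$ is as required.
\end{proof}

\subsection{Erd\H{o}s cardinals}

Recall that $\lambda\to(\omega)^{<\omega}_\theta$ means that every coloring of $[\lambda]^{<\omega}$ with $\theta$
colors has an infinite homogeneous set, that is, one on whose finite subsets the color depends only on the size. For
nonempty finite $I,J\subseteq\omega$, write $I<J$ if $\max I<\min J$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $P$ be the set of functions $a:\ell\to\ell$ with $2\leq\ell<\omega$ and $a(0)\neq a(1)$. Let $I_0<I_1<\cdots$ be
nonempty finite sets of equal size. A finite partial map $g$ from $P$ to $P$ is \emph{local along}
$\langle I_k\rangle$ if, for all $a,b\in\dom(g)$, $k\in\dom(g(a))$ and $k'\in\dom(g(b))$, we have
$I_k\subseteq\dom(a)$ and
\[
a|I_k=b|I_{k'}\ \Longrightarrow\ g(a)(k)=g(b)(k').
\]
For each pair $I<J$ of equal size, fix such a sequence with $I_0=I$ and $I_1=J$, and let $\G_{I,J}$ be the set of maps
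which are local along it. Let $\G$ be the scheme generated by these families.

Partial identities are local along $\langle\{k\}\rangle$. If $g$ and $g'$ are local along $\langle I_k\rangle$ and
$\langle I'_k\rangle$ respectively, then $g'\circ g$ is local along $\langle\bigcup_{i\in I'_k}I_i\rangle$. So the maps
in each $\G_n$ are local along a single sequence $\langle I_k\rangle$. Since the first two entries of a position
differ, the preimage of a point under such a map is $(I_0,I_1)$-free. This remains true in elementary extensions of
$W_\G$.

Let $\mu$ be a singular strong limit cardinal, and suppose first that $(\star)_\mu$ holds. Identify $\mu$ with a set of
natural numbers in a sufficiently saturated extension of $W_\G$. For each increasing bounded $\eta:\omega\to\mu$, choose
a position $a_\eta$ with $a_\eta(k)=\eta(k)$ for all $k<\omega$. The set $Z$ of these positions has size $\mu$. If it is
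$\mu$-reducible, then $Z=\bigcup_{i<\theta}Z_i$, where $\theta<\mu$ and each $Z_i$ is $(I^i,J^i)$-free for some $I^i<J^i$.
Color a finite subset of $\mu$ by the set of all $i$ such that its increasing enumeration is $a|I^i$ for some $a\in Z_i$.
There are $2^\theta<\mu$ colors, so some increasing bounded $\eta$ has homogeneous range. If $a_\eta\in Z_i$, then $i$
belongs to the color of $\eta[I^i]$, and hence to the color of $\eta[J^i]$. This contradicts the freeness of $Z_i$.

Now suppose that $(\star)_\mu$ fails. Let $\langle\lambda_i\mid i<\cof(\mu)\rangle$ be increasing and cofinal in $\mu$.
For some fixed number of colors below $\mu$, each $[\lambda_i]^{<\omega}$ has a coloring $f_i$ with no infinite homogeneous
set. Color a finite $U\subseteq\mu$ by $(i,f_i(U))$, where $i$ is least with $U\subseteq\lambda_i$. This coloring $f$ has no
infinite homogeneous set, and it uses at most $\theta$ colors for some infinite $\theta<\mu$.

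Let $Z$ be a set of positions of size $\mu$. There are only countably many positions of standard length, so we may assume
that $Z$ contains none of them. Identify $\{a(k)\mid a\in Z,\ k<\omega\}$ with a subset of $\mu$. For a finite tuple from
this set, let $F$ record its pattern of equalities and inequalities in the order of $\mu$, together with the $f$-color of
its range.

For each $a\in Z$ there are $I<J$ of equal size with $F(a|I)\neq F(a|J)$. Otherwise $F(a|I)$ would depend only on $|I|$,
since any two finite sets of equal size precede a common third. As $a(0)\neq a(1)$, the sequence
$\langle a(k)\mid k<\omega\rangle$ would then be injective, with range homogeneous for $f$.

Fix $I<J$, with its sequence $\langle I_k\rangle$, and let $Z_{I,J}=\{a\in Z\mid F(a|I)\neq F(a|J)\}$. We claim that, in an
elementary extension, there is $g\in\G_{I,J}$ which is defined on $Z_{I,J}$ and satisfies $g(a)=g(b)$ whenever
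$a,b\in Z_{I,J}$ and $F(a|I_k)=F(b|I_k)$ for all $k<\omega$. By compactness it is enough to treat a nonempty finite
$Z_0\subseteq Z_{I,J}$. Let $\ell=2|Z_0|$. Choose a map $h$ from the colors to $\ell$ which is injective on
$\{F(a|I_0),F(a|I_1)\mid a\in Z_0\}$, and put
\[
g(a)=\langle h(F(a|I_k))\mid k<\ell\rangle\qquad(a\in Z_0).
\]
This map takes values in $P$ and is local along $\langle I_k\rangle$, which proves the claim.

The image $g[Z_{I,J}]$ has size at most $\theta^{\aleph_0}<\mu$, and there are countably many pairs $(I,J)$. Hence $Z$ is
$\mu$-reducible. We conclude by Theorem \ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:B}
Assume that for every $\theta$ there is $\lambda$ with $\lambda\to(\omega)^{<\omega}_\theta$. Then the following hold.
\begin{enumerate}
\item Let $T$ be as in Theorem \ref{thm:B}, and let $\kappa$ be regular. Among the singular strong limit cardinals of
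cofinality $\kappa$, there are arbitrarily large ones at which $T$ has exact saturation, and arbitrarily large ones at which
it does not.
\item The same is true in $\mathbf{L}$, where GCH and all the principles $\square_\mu$ hold.
\item There are a countable complete theory and two transitive models of $\mathrm{ZFC}+\mathbf{V}=\mathbf{L}$ with the same
reals, such that the theory has exact saturation at unboundedly many singular cardinals in the first model, and at no singular
cardinal in the second.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The strong limit cardinals satisfying $(\star)_\mu$ form a closed unbounded class. On the other hand, let
$\theta\geq\kappa$ be a cardinal and let $\mu=\beth_{\theta+\kappa}$, where the sum is ordinal addition. By Fact
\ref{fact:morley}(2), $\mu\not\to(\omega)^{<\omega}_\theta$. As $\theta<\mu$, $(\star)_\mu$ fails.

(2) The assumption relativizes to $\mathbf{L}$, by the absoluteness of well-foundedness \cite{Si}.

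(3) Work in $\mathbf{L}$, and construct $T$ there. The least $\lambda$ with $\lambda\to(\omega)^{<\omega}_2$ is inaccessible
\cite[Chapter 17]{Je}. Let $\iota$ be the first inaccessible cardinal. Every singular $\mu<\iota$ is a strong limit and fails
$(\star)_\mu$, so $T$ does not have exact saturation at $\mu$. Saturation of models in $\mathbf{L}_\iota$ is computed correctly
there, as it contains all their subsets. The two models are $\mathbf{L}$ and $\mathbf{L}_\iota$.
\end{proof}

\begin{rem}
We do not know whether a failure to stabilize as in Corollary \ref{cor:B}(1) can be obtained in ZFC alone.
\end{rem}

\end{document}
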